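\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Bell}{{\mathcal B}}
\newcommand{\NS}{{\mathcal N}}
\newcommand{\Path}{{\mathcal P}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lin}{\operatorname{span}}

\title{Tensor Powers of Cones and the Number of Bell Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The facets of the Bell polytope are the tight linear conditions under which the statistics of an experiment with $N$ separated parties have a classical explanation.
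We count them when the numbers of measurements and outcomes are fixed and $N$ grows.
If $d$ is the dimension of the polytope, there are $\exp\left(d(\log d)^{1-o(1)}\right)$ facets, and the same estimate holds for the vertices of the no-signalling polytope.
For two binary measurements this gives $\exp\left(3^N N^{1-o(1)}\right)$ inequalities, compared with the $2^{2^N}$ of Werner--Wolf and \.Zukowski--Brukner.
The proof applies to the tensor powers of any indecomposable rational polyhedral cone of dimension at least three, and works by degenerating their order intervals.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix integers $M,K\ge2$, and suppose that each of $N$ parties chooses one of $M$ measurements and obtains one of $K$ outcomes.
A \emph{behavior} is an array of conditional probabilities $p(a_1,\dots,a_N\mid x_1,\dots,x_N)$ of the outcomes given the measurements.
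The \emph{Bell polytope} $\Bell_N$ is the convex hull of the $K^{MN}$ behaviors in which each $a_j$ is a function of $x_j$ alone. Its facets are the \emph{tight Bell inequalities}.
The \emph{no-signalling polytope} $\NS_N$ consists of the behaviors such that, for each $j$, the sum over $a_j$ does not depend on $x_j$ \cite{barrett}.
Both polytopes have dimension $D^N-1$, where
\[
  D := M(K-1)+1 ;
\]
see \cite{pironio}.

The description of the facets of $\Bell_N$ is the first problem in Werner's list of open problems in quantum information theory \cite{kruegerwerner}.
For $M=K=2$ there are $24$ facets when $N=2$ \cite{fine} and $53856$ when $N=3$ \cite{pitowskysvozil,sliwa}, and Fritz \cite{fritz} showed that for every $N$ they are in bijection with the vertices of $\NS_N$.
The classical result for arbitrary $N$ concerns a projection of $\Bell_N$ \cite{wernerwolf,zukowskibrukner}.

\begin{theorem}[Werner--Wolf, \.Zukowski--Brukner]\label{wwzb}
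Let $M=K=2$, with outcomes $\pm1$. The projection of $\Bell_N$ to the $2^N$ expectations of the product $a_1\cdots a_N$ is a cross-polytope, with $2^{2^N}$ facets.
\end{theorem}

This projection retains only $2^N$ of the $3^N-1$ coordinates.
Werner and Wolf discuss the total number of Bell inequalities in \cite[Section 8.2]{wernerwolfsurvey}. They note that it is unknown, and they point to McMullen's Upper Bound Theorem \cite{mcmullen} and to the $0/1$-polytopes of B\'ar\'any and P\'or \cite{baranypor}, whose facet numbers are superexponential in the dimension.

\begin{problem}
For fixed $M$ and $K$, how fast does the number of facets of $\Bell_N$ grow with $N$? Is it superexponential in the dimension?
\end{problem}

The Upper Bound Theorem bounds the logarithm of this number by $O(ND^N)$.
For $M=K=2$, the best earlier lower bound that we know of comes from the inequalities of Theorem \ref{wwzb} and has order $2^N$.
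We show that the upper bound is correct up to a power of $\log N$.

\begin{theorem}\label{bellthm}
For all $M,K\ge2$ there is a constant $\kappa$ such that, for large $N$,
\[
  \frac{ N D^N }{ (\log N)^\kappa } \ \le\ \log \#\{\text{facets of }\Bell_N\} \ \le\ \kappa\, N D^N .
\]
The same bounds hold for the number of vertices of $\NS_N$.
\end{theorem}

This is a special case of a statement about cones. A cone is \emph{indecomposable} if it is not a direct sum of two nonzero cones. We write $\ex(C)$ for the number of extreme rays of $C$, and $C^{\otimes N}$ for its maximal tensor power, which is defined in Section \ref{conesection}.

\begin{theorem}\label{main}
Let $C$ be an indecomposable pointed rational polyhedral cone of dimension $D\ge3$. There is a constant $\kappa$ such that, for large $N$,
\[
  \frac{ N D^N }{ (\log N)^\kappa } \ \le\ \log \ex\left(C^{\otimes N}\right) \ \le\ \kappa\, N D^N .
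\]
\end{theorem}

The proof passes through the order intervals $[0,\omega]=E\cap(\omega-E)$ of a cone $E$.
In Section \ref{conesection} we deduce Theorem \ref{bellthm} from Theorem \ref{main}, and show that the vertex numbers of order intervals are supermultiplicative along chains of faces.
Section \ref{pathsection} contains the main construction. We introduce \emph{path cones}, and find order intervals in their tensor products whose vertices involve many independent choices, each of a vertex of an exponentially large polygon.
In Section \ref{marginalsection} we show that these products account for half of the dimension of a suitable power of any $C$.
In Section \ref{pinsection} we turn vertices of order intervals into extreme rays and prove Theorem \ref{main}.
Section \ref{lastsection} records some consequences and a conjecture about the remaining power of $\log N$.

A centrally symmetric polytope with few vertices has many facets by the inequality of Figiel, Lindenstrauss and Milman \cite{flm}, which Aubrun and Szarek \cite{aubrunszarek} applied to the detection of entanglement. Bell polytopes are not centrally symmetric, and bounds for their symmetric projections do not carry over, since a projection can increase the number of facets.
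The recent papers \cite{cruzeirogisin,yangqian} treat a complementary regime, in which the measurements of one party vary while the other parties are fixed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tensor Products and Order Intervals}\label{conesection}

All our cones are pointed, polyhedral and rational, and each is regarded as a full-dimensional cone in its linear span.
The letter $C$ is reserved for the cone of Theorem \ref{main}, and implied constants may depend on it.

For a cone $E\subset V$, let $X(E)$ be a set of integral linear forms that are nonnegative on $E$, one for each facet.
We think of $f\in V$ as a table with entries $f(x):=x(f)$.
The \emph{(maximal) tensor product} \cite{namiokaphelps} of $E\subset V$ and $E'\subset V'$ is
\[
  E\otimes E' := \left\{ f\in V\otimes V' :\ f(x,x')\ge0 \text{ for all } x\in X(E),\ x'\in X(E') \right\} .
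\]
Equivalently, every row $f(x,\cdot)$ lies in $E'$. Adding redundant inequalities to $X(E)$ or $X(E')$ does not change the product. It is commutative and associative, and a ray is its unit.

The following translation is explained in \cite{fritz}. Its device of recording a linear form by its table of values on products of vertices is also used by Beck and Ho\c{s}ten \cite{beckhosten} for tensor products of simplices.

\begin{proof}[Proof of Theorem \ref{bellthm}, given Theorem \ref{main}]
Let $S$ be the cone over the product of $M$ simplices with $K$ vertices each. It has dimension $D$, and its facets are indexed by the pairs consisting of a measurement and an outcome. Thus $S^{\otimes N}$ is the cone over $\NS_N$.
The cone over $\Bell_N$ is generated by the tensor products of extreme rays of $S$. Its dual is therefore $(S^*)^{\otimes N}$, and $\Bell_N$ has $\ex\left((S^*)^{\otimes N}\right)$ facets.

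The four vertices of a square face form a minimal linearly dependent set, so they lie in the same summand of any direct sum decomposition of $S$. Every edge of the product of simplices lies in a square, and its graph is connected. Hence $S$ is indecomposable, and so is $S^*$.
\end{proof}

If $G\subset F$ are faces of $E$, we call the image $F/G$ of $F$ in $\lin F/\lin G$ a \emph{factor} of $E$. It is cut out by those $x\in X(E)$ that vanish on $G$.
A \emph{filtration} of $E$ is a chain of faces $0=F_0\subset\dots\subset F_t=E$, and its factors are the cones $F_i/F_{i-1}$.
Filtrations of these factors combine to a finer filtration of $E$. Every factor belongs to some filtration, and the factors of a maximal filtration are rays.

\begin{definition}
A cone $A$ \emph{occupies the fraction $\theta$} of $E$ if $E$ has a filtration in which the factors isomorphic to $A$ have total dimension at least $\theta\dim E$.
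\end{definition}

\begin{lemma}\label{fractions}
Suppose that $A$ occupies the fraction $\theta$ of $E$.
\begin{enumerate}[{\rm (i)}]
\item If $E$ occupies the fraction $\theta'$ of $E'$, then $A$ occupies $\theta\theta'$ of $E'$.
\item If $A'$ occupies the fraction $\theta'$ of $E'$, then $A\otimes A'$ occupies $\theta\theta'$ of $E\otimes E'$. In particular, $A$ occupies $\theta$ of $E\otimes E'$ for every $E'$.
\item $A$ occupies the fraction $1-(1-\theta)^j$ of $E^{\otimes j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by refinement.
For a face $F$ of $E$, the cone $F\otimes E'$ is the face of $E\otimes E'$ on which $f(x,\cdot)=0$ for all $x$ vanishing on $F$. A form $(x,x')$ vanishes on $G\otimes E'$ exactly when $x$ vanishes on $G$, so
\[
  (F\otimes E')/(G\otimes E')=(F/G)\otimes E' .
\]
Hence filtrations of $E$ and $E'$ give a filtration of $E\otimes E'$ whose factors are the pairwise products of their factors. This proves (ii); for its last sentence let $A'$ be a ray.
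For (iii), refine all factors of $E$ other than $A$ into rays. The $j$-fold products that involve at least one $A$ account for a fraction at least $1-(1-\theta)^j$ of the dimension, and by (ii) each is entirely occupied by $A$.
\end{proof}

For $\omega$ in the interior of $E$, the \emph{order interval} is the polytope
\[
  [0,\omega] := \{ f\in V:\ 0\le f(x)\le\omega(x) \text{ for all } x\in X(E) \} .
\]
Let $\mu(E)$ be the largest number of vertices of such a polytope, and put
\[
  \gamma(E) := \frac{\log\mu(E)}{\dim E} .
\]
We estimate $\mu$ by separating scales, as in the construction of deformed products \cite{amentaziegler}.

\begin{lemma}\label{limit}
Suppose that the coefficients of a finite system of linear inequalities converge as $\varepsilon\to0$, and that some point satisfies all the limit inequalities strictly. Then for small $\varepsilon$ the solution set has at least as many vertices as that of the limit system.
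\end{lemma}

\begin{proof}
A vertex $z$ of the limit polyhedron is the unique minimizer of some linear form. Let $U$ be a small closed ball around $z$. There are strict solutions of the limit system arbitrarily close to $z$, and each remains a solution for small $\varepsilon$. By compactness, the minimizers of the form among the solutions in $U$ converge to $z$. Once they all lie in the interior of $U$, they form a bounded face of the solution set, which contains a vertex.
\end{proof}

\begin{lemma}\label{supermult}
If $A_1,\dots,A_t$ are the factors of a filtration of $E$, then $\mu(E)\ge\prod_i\mu(A_i)$. In particular, $\gamma(E)\ge\theta\,\gamma(A)$ whenever $A$ occupies the fraction $\theta$ of $E$.
\end{lemma}

\begin{proof}
It suffices to show that $\mu(E)\ge\mu(G)\,\mu(E/G)$ for a face $G$. Write $V=\lin G\oplus V'$, and let $\omega_1\in\lin G$ and $\omega_2\in V'$ attain $\mu(G)$ and $\mu(E/G)$. For small $\varepsilon>0$ the point $\omega=\omega_1+\varepsilon\omega_2$ is interior to $E$. Substitute $f=f_1+\varepsilon f_2$ in the inequalities of $[0,\omega]$. If $x$ vanishes on $G$, they become $0\le f_2(x)\le\omega_2(x)$. Otherwise they converge to $0\le f_1(x)\le\omega_1(x)$. The limit system defines $[0,\omega_1]\times[0,\omega_2]$ and holds strictly at its center, so Lemma \ref{limit} applies.
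\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Path Cones}\label{pathsection}

Let $q,\ell\ge2$ be integers and put $p=q/(q-1)$. The \emph{path cone} $\Path_q(\ell)$ consists of the nonnegative vectors $(u_1,\dots,u_\ell,w_1,\dots,w_{\ell-1})$ with
\[
  w_i\le p\,u_i+u_{i+1} \qquad\text{and}\qquad w_i\le u_i+p\,u_{i+1} .
\]
We attach $u_i$ to the point $i$ and $w_i$ to the segment $[i,i+1]$.

\begin{example}[The cone $\Path_q(2)$]
Put $t=pu_1+pu_2-w_1$ and $tz_i=(p-1)u_i$. The five inequalities become $0\le tz_i\le t$ and $t\,(qz_1+qz_2-1)\ge0$. So $\Path_q(2)$ is the cone over the pentagon
\[
  \Pi_q := \left\{ z\in[0,1]^2 :\ z_1+z_2\ge 1/q \right\} .
\]
\end{example}

Consider a product $E=\Path_{q_1}(\ell)\otimes\dots\otimes\Path_{q_k}(\ell)$, and write $p_j=q_j/(q_j-1)$.
Its elements are functions on the \emph{cells} of the grid $[1,\ell]^k$, that is, on the products of integer points and unit segments.
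Let $E_d$ be the face on which $f$ vanishes at all cells of dimension greater than $d$.

A defining form of $E$ is a product of defining forms of the path cones. If exactly $i$ of these are $w$-coordinates, then the product involves only cells of dimension at least $i$. It involves some $i$-cells, and all of these have positive coefficients.
Thus it vanishes on $E_d$ if $i>d$. If $i\le d$, it is positive on the function that equals $\varepsilon^{\dim\sigma}$ on the cells $\sigma$ of dimension at most $d$ and is zero elsewhere, for small $\varepsilon$. So $E_d$ spans the corresponding coordinate subspace, and we can read off the inequalities of the factor
\[
  G_d := E_{d+1}/E_{d-1} ,
\]
whose elements are functions on the cells of dimensions $d$ and $d+1$.

To state them, we group the $d$-cells into \emph{sheets}: two $d$-cells lie in the same sheet if they have the same $d$ segments in the same positions. A sheet is the vertex set of a grid in the remaining $k-d$ directions, which we call \emph{free}. The edges of this grid are $(d+1)$-cells, and each $(d+1)$-cell is an edge of $d+1$ sheets.
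Then $G_d$ is defined by $f\ge0$ and the inequalities
\begin{equation}\label{cubeineq}
  \sum_{ \sigma \text{ vertex of } Q } c(\sigma) f(\sigma) \ \ge \sum_{ \tau \text{ edge of } Q } c(\tau) f(\tau) .
\end{equation}
Here $Q$ is a unit cube of any dimension in the grid of a sheet, with set of directions $J$, and we choose $(\alpha_j,\beta_j)\in\{(p_j,1),(1,p_j)\}$ for each $j\in J$. The coefficient $c$ of a cell is a product over the $j\in J$ in which that cell is a point; the term is $\alpha_j$ for the lower point of $Q$ and $\beta_j$ for the upper one.

\begin{proposition}\label{core}
There is an absolute constant $c_0>0$ such that, for large $k$ and distinct primes $q_1,\dots,q_k\in[k^2,k^3]$,
\[
  \gamma\left( \Path_{q_1}(k)\otimes\dots\otimes\Path_{q_k}(k) \right) \ \ge\ c_0\, k .
\]
\end{proposition}

\begin{proof}
Each path has more points than segments, so at least half of the cells have dimension at most $k/2$. The cones $G_d$ with $d$ of a given parity are factors of one filtration. By Lemma \ref{supermult}, it is enough to show for $d\le k/2$ that $\log\mu(G_d)$ is at least a constant times $k$ times the number of $d$-cells.

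Let $W$ be a positive function on the $(d+1)$-cells, and consider the polyhedron
\[
  P_W := \{ f\in G_d :\ f=W \text{ on the $(d+1)$-cells} \} .
\]
Extend $W$ by a large constant $\Lambda$ on the $d$-cells to an interior point $\omega$ of $G_d$. The face of $[0,\omega]$ on which $f=W$ at the $(d+1)$-cells is the part of $P_W$ where $f\le\Lambda$ at the $d$-cells. So $\mu(G_d)$ is at least the number of vertices of $P_W$.

\vspace{6pt}\noindent
\emph{Step 1: constants.} Put
\[
  g_j := \frac{2p_j\log p_j}{p_j-1}, \qquad b_j := \frac{(p_j+1)\log p_j}{p_j-1}, \qquad \eta:=k^{-10} .
\]
Then $g_j=b_j+\log p_j$ and $g_j/p_j=b_j-\log p_j$.
We have $b_j=t\coth(t/2)=2+t^2/6+O(t^4)$ at $t=\log p_j$. The numbers $\log p_j$ lie in $[k^{-3},2k^{-2}]$ and differ by at least $k^{-6}$. Hence for large $k$,
\begin{equation}\label{constants}
  b_j\ge2, \qquad |b_i-b_j|\ge\eta \quad (i\ne j), \qquad \sum_j\log p_j\le\tfrac14 .
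\end{equation}
For $J\subset[k]$ let $b(J):=\sum_{j\in J}b_j$, and let $\Xi(J)$ be the set of sums $\sum_{j\in J}\pm\log p_j$. The $p_j$ are multiplicatively independent, since the largest prime $q_j$ in a relation could not cancel. So $|\Xi(J)|=2^{|J|}$.

\vspace{6pt}\noindent
\emph{Step 2: degeneration.} Let $m=\lfloor k/4\rfloor$. The \emph{level} $\lambda(\sigma)\in\{-m,\dots,m+1\}$ of a cell is the sum of the coordinates of its top corner, plus an offset to be chosen in Step 3, reduced modulo $2m+2$. An edge of a sheet has the same level as its upper endpoint. Let $g(\sigma)$ be the product of the $g_j$ over the positions $j$ in which $\sigma$ is a segment. We take
\[
  W(\tau) := \begin{cases} \varepsilon^{-\lambda(\tau)} g(\tau) & \text{if } 1\le\lambda(\tau)\le m, \\ \varepsilon & \text{otherwise,} \end{cases}
\]
and substitute $f(\sigma)=\varepsilon^{-|\lambda(\sigma)|}g(\sigma)\,v(\sigma)$ on the $d$-cells. Note that $g$ is constant on a sheet, and that it is $g_j$ times this constant on the edges of the sheet in direction $j$.

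Divide \eqref{cubeineq} by this constant and multiply it by $\varepsilon^r$, where $r$ is the maximum of $|\lambda|$ on the vertices of $Q$. As $\varepsilon\to0$, both sides converge. If the right side tends to zero, the limit inequality follows from $v\ge0$.

Otherwise $1\le r\le m$, and some edge of $Q$ has an upper endpoint $\sigma$ of level $r$. Then $\sigma$ is the top vertex of $Q$ and $|J|\le2r$, for otherwise $Q$ would have a vertex with $|\lambda|=r+1$. The surviving edges are those at $\sigma$. The surviving vertices are $\sigma$ and, if $|J|=2r$, the bottom vertex of $Q$, which we denote by $\sigma-J$. After division by $c(\sigma)$, the bottom vertex has coefficient $e^\xi:=\prod_{j\in J}\alpha_j/\beta_j$, and the right side is $\sum_{j\in J}g_j/\beta_j=b(J)+\xi$.

The limit polyhedron is therefore defined by $v\ge0$ and
\begin{align}
  v(\sigma)+e^\xi\, v(\sigma-J) &\ \ge\ b(J)+\xi && \text{if } |J|=2r, \label{full}\\
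  v(\sigma) &\ \ge\ b(J)+\xi && \text{if } |J|<2r. \label{partial}
\end{align}
Here $\sigma$ is a $d$-cell of level $r\in[1,m]$, the set $J$ consists of free directions in which the coordinate of $\sigma$ is at least $2$, and $\xi\in\Xi(J)$. A large constant function satisfies all the limit inequalities strictly. By Lemma \ref{limit}, it remains to count the vertices of this polyhedron.

\vspace{6pt}\noindent
\emph{Step 3: independent polygons.} Call a $d$-cell \emph{active} if its level lies in $[m/2,m]$ and all its free coordinates are at least $2$. The second condition holds for a fraction at least $(1-1/k)^k\ge1/4$ of the $d$-cells. By averaging, we can choose the offset so that at least $1/20$ of the $d$-cells are active.

For each sheet and each integer $r\in[m/2,m]$, let $J_0$ consist of the $2r$ free directions with the largest $b_j$. There are enough of them, as $2r\le k/2\le k-d$. The set $\Xi(J_0)$ has at least $2^m$ elements and lies in $[-1/4,1/4]$. So we can fix a \emph{window}, an interval of length $\eta/2$ that contains at least $\eta2^m$ of them.

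For every active cell $\sigma$, choose two consecutive elements $\xi_1<\xi_2$ of $\Xi(J_0)$ in the window belonging to its sheet and level. Require equality in \eqref{full} for $J=J_0$ and $\xi=\xi_1,\xi_2$. These equations force
\[
  v(\sigma-J_0)=\frac{\xi_2-\xi_1}{e^{\xi_2}-e^{\xi_1}}=e^{-\zeta} \quad\text{with } \xi_1<\zeta<\xi_2 ,
\]
and
\begin{equation}\label{height}
  v(\sigma) \ =\ b(J_0)+\xi_1-e^{\xi_1-\zeta} \ \ge\ b(J_0)+\zeta-1-\eta/2 .
\end{equation}
The cell $\sigma-J_0$ has level $-r$, so it is not active, and it determines $\sigma$. Thus the prescribed values do not conflict. Give $v$ a large value on all remaining cells.

We claim that $v$ is feasible. It is positive, and only the inequalities with active $\sigma$ need checking.
The function $\xi\mapsto\xi-e^{\xi-\zeta}$ is concave and has equal values at $\xi_1$ and $\xi_2$, which gives \eqref{full} for $J=J_0$.
If $|J|=2r$ and $J\ne J_0$, then $b(J)\le b(J_0)-\eta$ by \eqref{constants}. The value $v(\sigma-J)$ is either large or equal to $e^{-\zeta'}$ with $\zeta'$ in the same window as $\zeta$. In the latter case
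\[
  b(J)+\xi-e^{\xi-\zeta'} \ \le\ b(J_0)-\eta+\zeta'-1 \ \le\ v(\sigma)
\]
by \eqref{height}. Finally, if $|J|<2r$, then $b(J)+\xi\le b(J_0)-2+\frac14\le v(\sigma)$, which is \eqref{partial}.

Each system of choices thus defines a nonempty face, which contains a vertex, and different choices define disjoint faces. There are at least $\eta2^m-1\ge e^{k/8}$ choices for each active cell when $k$ is large. This gives the required bound.
\end{proof}

Long path cones can be found in small powers of a pentagon cone. We use the following result on snake-in-the-box codes.

\begin{theorem}\label{snake}\cite{wojciechowski}
There is an absolute constant $c_1>0$ such that, for every $n\ge2$, the graph of the $n$-cube contains an induced cycle of length at least $c_12^n$.
\end{theorem}

\begin{lemma}\label{pathsinpentagons}
For every $\ell\ge2$ there is an $s=O(\log\ell)$ such that, for every $q$, the cone $\Path_q(\ell)$ occupies the fraction $c_1/(16s)$ of $\Path_q(2)^{\otimes s}$.
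\end{lemma}

\begin{proof}
Choose the least $s\ge4$ with $c_12^{s/2}\ge\ell+1$. The sheets of $E=\Path_q(2)^{\otimes s}$ correspond to the sets $Z\subset[s]$ of segment positions, and the grid of the sheet $Z$ is a cube of dimension $s-|Z|$. The sheets with $|Z|\le s/2$ contain at least half of the $3^s$ cells. Sort them by the parity of $|Z|$ and by $\sum_{j\in Z}j$ modulo $s$, and select a class that contains at least $3^s/(4s)$ cells. Two selected sheets have no common edge, since otherwise their sets would differ by the exchange of one element.

In each selected sheet take a cycle as in Theorem \ref{snake}. Cut it into as many paths with $\ell$ vertices as possible, leaving at least one unused vertex between consecutive paths. These paths cover a fraction at least $c_1/4$ of the sheet, and their union is an induced subgraph.

Let $d$ have the selected parity. Let $F$ be the face of $G_d$ on which $f$ vanishes at all $(d+1)$-cells other than the edges of our paths. Let $G\subset F$ be the face on which $f$ also vanishes at the vertices and edges of the paths. Then $F$ spans its coordinate subspace, and $G$ is the orthant on the unused $d$-cells. An inequality \eqref{cubeineq} vanishes on $G$ exactly when all vertices of $Q$ lie on the paths, that is, when $Q$ is a vertex or an edge of a path. The two inequalities of an edge are interchanged by reversing it. So $F/G$ is a direct sum of copies of $\Path_q(\ell)$, one for each path, and these copies are the factors of a filtration of $F/G$. Summing over $d$ proves the lemma.
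\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Marginal Polytopes and Universality}\label{marginalsection}

For a polytope $P$ let $\cone(P):=\{(t,tz):\ t\ge0,\ z\in P\}$, and let $I:=[0,1]$.

\begin{definition}
For polytopes, $P\succeq P'$ means that there are a face $F$ of $P$ and affine maps $\iota:P'\to F$ and $\pi:F\to P'$ such that $\pi\iota$ is the identity. For cones, $E\succeq E'$ is defined in the same way with linear maps.
\end{definition}

The relation is transitive, because the preimage of a face under $\pi$ is a face. It is preserved by taking Cartesian products of polytopes, by passing from polytopes to their cones, and by tensoring with a fixed cone. Moreover, $E\succeq E'$ implies $\ex(E)\ge\ex(E')$.

A \emph{unit system} is a system of equations $\sum_{a\in\sigma}z_a=1$, with $|\sigma|\le3$, in variables $z_1,\dots,z_s\in[0,1]$ that all occur. The \emph{size} of a polytope is the least $s$ such that it is affinely isomorphic to the solution set of a unit system. Size is subadditive under Cartesian products. The next lemma is a standard encoding, of the kind used by Shultz \cite{shultz} and by Pr\r{u}\v{s}a and Werner \cite{prusawerner}.

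\begin{lemma}\label{size}
A polytope defined by integral linear equations and inequalities of total bit length $b$ has size $b^{O(1)}$. For each $q\ge2$ there is a unit system with $O(\log q)$ variables and a unique solution, in which $z_1=1/(2q)$.
\end{lemma}

\begin{proof}
With uniquely determined auxiliary variables, unit equations express $z_a=0$, $z_a=z_b$ and $z_a+z_b=z_c$; for the last one use $z_a+z_b+z'=1=z_c+z'$. By repeated doubling and addition, they express any equation between two nonnegative integer combinations of the variables, together with the condition that both sides are at most $1$. The number of new variables is linear in the bit length of the equation. The equations $z_0=1$ and $2qz_1=z_0$ give the second claim.

For the first claim, translate the polytope into the positive orthant and add slack variables. By Cramer's rule, all coordinates and coefficients are at most $2^{b^{O(1)}}$. Scale the polytope by $2^{-B}$, where $B=b^{O(1)}$ is large, and represent the constant $2^{-B}$ by a variable. After negative terms are moved across, every equation has the form above.
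\end{proof}

Let $\Delta$ be a simplicial complex on $[n]$; not every element of $[n]$ has to be a vertex. The \emph{local marginal polytope} $L(\Delta)$ consists of the families of probability distributions on the sets $\{\pm1\}^T$, $T\in\Delta$, that are consistent under taking marginals. Write $\chi_T$ for the product of the coordinates in $T$. A family is determined by its \emph{moments} $y_T$, the expectations of the $\chi_T$.

\begin{lemma}\label{universal}
If $P$ has size at most $s$, then $L(\Delta)\succeq P$ for a complex $\Delta$ on $O(\log s)$ points. For large $q$, the pentagon $\Pi_q$ is affinely isomorphic to a face of $L(\Delta)$ for a complex $\Delta$ on $O(\log\log q)$ points.
\end{lemma}

\begin{proof}
Choose sets $U_1,\dots,U_s\subset[n]$, none of which is contained in the union of at most five others. This is a superimposed code \cite{kautzsingleton}. Uniformly random sets fail with probability at most $s^6(1-2^{-6})^n$, so $n=O(\log s)$ suffices.

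Let $\Delta$ be generated by the sets $U_\sigma:=\bigcup_{a\in\sigma}U_a$, where $\sigma$ runs over the equations of a unit system for $P$. Let $F$ be the face of $L(\Delta)$ on which, for each $\sigma$, almost surely exactly one of the parities $\chi_{U_a}$ with $a\in\sigma$ equals $-1$. Taking $z_a$ to be the probability that $\chi_{U_a}=-1$ defines $\pi:F\to P$.

To define $\iota(z)$ on $U_\sigma$, pick $a\in\sigma$ with probability $z_a$, and then pick uniformly a sign vector for which $\chi_{U_a}=-1$ and the other parities of $\sigma$ equal $1$. Such vectors exist, since each of these sets has a point that lies in none of the others. If $T$ is the symmetric difference of the $U_a$ with $a\in\tau$ for some $\tau\subset\sigma$, then $y_T=1-2\sum_{a\in\tau}z_a$. All other moments on $U_\sigma$ vanish.

Suppose that such a set $T$ also lies in $U_{\sigma'}$. Then $\tau\subset\sigma'$. Indeed, for $a\in\tau\setminus\sigma'$, some point of $U_a$ would lie in no other set indexed by $\tau\cup\sigma'$, and hence in $T\setminus U_{\sigma'}$. So the moments agree on all overlaps. Thus $\iota$ is an affine map to $F$, and $\pi\iota$ is the identity.

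For the pentagon, let $H_1$ be the system of Lemma \ref{size} that forces $z_1=1/(2q)$. Let $H_2$ be a fixed unit system that shares only $z_1$ with $H_1$ and encodes
\[
  2z_2+z_4=1, \qquad 2z_3+z_5=1, \qquad z_2+z_3=z_1+z_6 .
\]
Its solutions with $z_1=1/(2q)$ form a copy of $\Pi_q$. For the variables of $H_2$, take the $U_a$ to be singletons disjoint from all the other sets. For the remaining variables use a code on $O(\log\log q)$ further points. The complexes of $H_1$ and $H_2$ then share only the vertex $U_1$, whose marginal is fixed by $H_1$. On the complex of $H_2$ the distributions are determined by $z$. Hence $F$ is the product of a nonempty polytope and a copy of $\Pi_q$, and it has $\Pi_q$ as a face.
\end{proof}

\begin{lemma}\label{embedding}
Fix $x_0\in X(C)$. There is a constant $\Lambda$ such that the following holds for every $n$ and every complex $\Delta$ on $[n]$.
\begin{enumerate}[{\rm (i)}]
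\item $C^{\otimes n}\succeq\cone(L(\Delta))$, and $\cone(L(\Delta))$ is isomorphic to a factor of $C^{\otimes n}$.
\item If $\omega$ is interior to $C$ and $\omega(x)\ge\Lambda\,\omega(x_0)$ for all $x\ne x_0$, then $[0,\omega^{\otimes n}]\succeq L(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is indecomposable, at least two of its extreme rays lie off the facet of $x_0$. So the pointed polyhedron $\{f\in C: f(x_0)=1\}$ has at least two vertices, and hence a bounded edge $[r_-,r_+]$. This edge spans a two-dimensional face $G$ of $C$. The face $G^{\otimes T}$ of $C^{\otimes T}$ is generated by the products of $r_+$ and $r_-$, and we identify it with the cone of nonnegative measures on $\{\pm1\}^T$. Setting an argument equal to $x_0$ then amounts to taking a marginal.

For $f\in C^{\otimes n}$ let $f_T\in C^{\otimes T}$ be obtained by setting all arguments outside $T$ equal to $x_0$. The conditions $f_T\in G^{\otimes T}$ for $T\in\Delta$ define a face $F$ of $C^{\otimes n}$, and $\pi(f):=(f_T)_{T\in\Delta}$ maps $F$ to $\cone(L(\Delta))$.

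Put $r=(r_++r_-)/2$ and $\delta=(r_+-r_-)/2$. Choose $\rho$ in the relative interior of the facet of $x_0$, scaled so that $\rho(x)\ge r(x)+|\delta(x)|$ for $x\ne x_0$. Let $\delta^T$ be the tensor with $\delta$ in the positions of $T$ and $r$ elsewhere, and define $\rho^T$ likewise. For a point of $\cone(L(\Delta))$ with moments $y_T$, put
\[
  \iota(y) := \sum_{T\in\Delta} y_T\,\delta^T + y_\emptyset\sum_{T\notin\Delta}\rho^T .
\]
Evaluate this at $x\in X(C)^n$, and let $S$ be the set of positions $j$ with $x_j\ne x_0$. Only the terms with $T\subset S$ contribute. For $S\in\Delta$, the restriction $\iota(y)_S$ is the given measure on $\{\pm1\}^S$, so $\iota(y)(x)\ge0$. For $S\notin\Delta$, we use $|y_T|\le y_\emptyset$: the first sum is at most $y_\emptyset\prod_{j\in S}\rho(x_j)$ in absolute value, and this is the term $T=S$ of the second sum. Hence $\iota(y)\in F$ and $\pi\iota(y)=y$.

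The face $F_0:=\{f\in F: f_\emptyset=0\}$ equals $F\cap\ker\pi$. An element of $\ker\pi$ vanishes at all $x$ with $S\in\Delta$, and the element $\sum_{T\notin\Delta}\rho^T$ of $F_0$ is positive at all other $x$. So $F_0$ spans $\ker\pi$, and $F/F_0\cong\cone(L(\Delta))$. This proves (i).

The same estimates give $\iota(y)(x)\le y_\emptyset\prod_{j\in S}3\rho(x_j)$. Take $\Lambda=3\max_x\rho(x)$ and scale $\omega$ so that $\omega(x_0)=1$. Then $\iota$ maps $L(\Delta)$ into the face of $[0,\omega^{\otimes n}]$ given by $f\in F$ and $f_\emptyset=1$, and $\pi$ maps this face back to $L(\Delta)$. This proves (ii).
\end{proof}

\begin{proposition}\label{gammabound}
For large $n$ we have $\gamma\left(C^{\otimes n}\right)\ge n/(\log n)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $k$ be large and choose distinct primes $q_1,\dots,q_k\in[k^2,k^3]$. Call a power of $C$ \emph{short} if its exponent is $(\log k)^{O(1)}$. Let $q$ be one of the primes, and let $s=O(\log k)$ be given by Lemma \ref{pathsinpentagons} for $\ell=k$.

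By Lemmas \ref{universal} and \ref{embedding}, $\Path_q(2)\cong\cone(\Pi_q)$ is a factor of a power of $C$ with exponent $O(\log\log k)$. It therefore occupies a fraction $(\log k)^{-O(1)}$ of that power. By Lemma \ref{fractions}(iii), it occupies $1-1/(2s)$ of a short power, and then $\Path_q(2)^{\otimes s}$ occupies half of a short power by Lemma \ref{fractions}(ii). Lemma \ref{pathsinpentagons} shows that $\Path_q(k)$ occupies $c_1/(32s)$ of the latter. Applying Lemma \ref{fractions}(iii) again, we find that $\Path_q(k)$ occupies $1-1/(2k)$ of a short power.

Multiplying over the $k$ primes, we see that $\Path_{q_1}(k)\otimes\dots\otimes\Path_{q_k}(k)$ occupies half of $C^{\otimes n}$ for all $n\ge k(\log k)^{O(1)}$. For these $n$, Lemma \ref{supermult} and Proposition \ref{core} give $\gamma(C^{\otimes n})\ge c_0k/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

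\section{Pinning}\label{pinsection}

We still have to pass from order intervals to extreme rays. Let $E\subset V$ be a cone and $P\subset\R^d$ a polytope. An element of $E\otimes\cone(P)$ is a pair $(\omega,h)$ with $\omega\in E$ and $h$ in the polytope
\[
  P[\omega] := \{ h\in V\otimes\R^d :\ h(x)\in\omega(x)P \text{ for all } x\in X(E) \} .
\]
Note that $I[\omega]=[0,\omega]$, that $(P\times P')[\omega]=P[\omega]\times P'[\omega]$, and that $P[\omega][\omega']=P[\omega'\otimes\omega]$.

We say that a polytope $R$ \emph{pins} an interior point $\omega$ of $E$ if some pair $(\omega,h)$ spans an extreme ray of $E\otimes\cone(R)$. The preimage of this ray in $E\otimes\cone(R\times P)$ is then a face isomorphic to $\cone(P[\omega])$. So for every polytope $P$,
\begin{equation}\label{pinned}
  E\otimes\cone(R\times P)\ \succeq\ \cone(P[\omega]) .
\end{equation}
This use of an extreme ray is akin to the monogamy of extremal no-signalling behaviors \cite{barrett}. To construct $R$ we adapt the observation of Loewy and Schneider \cite{loewyschneider} that the identity is an extreme positive map of an indecomposable cone.

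\begin{lemma}\label{pin}
Every integral interior point $\omega$ of $E=C^{\otimes n}$ whose coordinates have bit length at most $b$ is pinned by a polytope of size $(b\,2^n)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $n$-fold tensor products of primitive generators of extreme rays of $C$. It spans $V=\lin E$, and each of its elements spans an extreme ray of $E$, since products of faces are faces. Let $B$ be the largest entry $r(x)$ with $r\in\Gamma$ and $x\in X(C)^n$, and put
\[
  R := \{ \varphi\in V^* :\ \varphi(\omega)=1,\ \ 0\le\varphi(r)\le B \text{ for all } r\in\Gamma \} .
\]
Lemma \ref{size} bounds the size of this polytope as claimed. Since $\omega(x)\ge1$, we have $x/\omega(x)\in R$ for all $x$. So the pair $(\omega,h_0)$ with $h_0(x)=x$ lies in $E\otimes\cone(R)$.

Suppose that $(\omega,h_0)$ is the sum of $(\omega',h)$ and another element of this cone. Define $T:V\to V$ by $(Tf)(x)=h(x)(f)$. Then $\omega'=T\omega$, and both $Tr$ and $r-Tr$ lie in $E$ for $r\in\Gamma$. Hence every $r\in\Gamma$ is an eigenvector of $T$. If we vary one tensor position of $r$ and fix the others, the resulting vectors generate a copy of $C$. They all have the same eigenvalue, since otherwise the eigenspaces would decompose $C$. So $T$ is a scalar, and $(\omega',h)$ is a multiple of $(\omega,h_0)$.
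\end{proof}

\begin{lemma}\label{bits}
The maximum $\mu(C^{\otimes n})$ is attained at an integral point $\omega$ whose coordinates have bit length $2^{O(n)}$.
\end{lemma}

\begin{proof}
Every vertex $f$ of $[0,\omega]$ arises by choosing $D^n$ independent forms $x\in X(C)^n$ and prescribing $f(x)=0$ or $f(x)=\omega(x)$ for each. For a fixed choice, $f$ is a linear function of $\omega$. The signs of the linear forms $\omega\mapsto f(y)$ and $\omega\mapsto\omega(y)-f(y)$, for $y\in X(C)^n$, tell us whether $f$ is feasible and which inequalities it makes tight. Taken over all choices, they determine whether $\omega$ is interior and how many vertices $[0,\omega]$ has. By Cramer's rule, each form has bit length $2^{O(n)}$.

Take the sign conditions at an optimal $\omega$, and use homogeneity to replace $>0$ by $\ge1$ and $<0$ by $\le-1$. A nonempty rational polyhedron contains a point whose bit length is polynomial in the dimension and in the largest bit length of a single inequality \cite[Theorem 10.2]{schrijver}. Clearing the denominators of such a point finishes the proof.
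\end{proof}

Pinning an optimal $\omega$ takes $O(n)$ further copies of $C$, which multiply the dimension by $2^{O(n)}$. The next lemma lets us recover this factor.

\begin{lemma}\label{cube}
There is an $x_0\in X(C)$ with the following property. For large $N$ there is an integral interior point $\omega$ of $C$, with coordinates of bit length $O(\log N)$, that satisfies the hypothesis of Lemma \ref{embedding}(ii) and
\[
  \left[0,\omega^{\otimes n}\right]\ \succeq\ I^{D^{n-1}} \qquad\text{for } 1\le n\le N .
\]
\end{lemma}

\begin{proof}
Take a maximal filtration $F_0\subset\dots\subset F_D$ of $C$ and a rational basis $u_i\in F_i\setminus F_{i-1}$. The \emph{rank} of $x\in X(C)$ is the least $i$ with $x(u_i)\ne0$; within this proof we scale $x$ so that this value is $1$. Every rank occurs, and the rank $D$ occurs only once. Let $x_i$ be the form of rank $i$ for which $(x(u_1),\dots,x(u_D))$ is lexicographically smallest, and let $x_0:=x_D$. Then $x_1,\dots,x_D$ is a basis. Each form of rank $i$ is
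\[
  x=x_i+\sum_{k>i}c_kx_k ,
\]
where the first nonzero $c_k$, if there is one, is positive.

Define $\omega$, up to a constant factor that makes it integral, by $\omega(x_i)=N^{2(D-i)}$ for $1\le i\le D$. For large $N$ it is interior, and $\omega(x)/\omega(x_0)\to\infty$ for $x\ne x_0$. For $x$ of rank $i$ write
\[
  \frac{x}{\omega(x)}=\sum_{k=1}^D a_k(x)\,\frac{x_k}{\omega(x_k)}, \qquad t(x):=\sum_{k\ne i}|a_k(x)|=O(N^{-2}) .
\]
The $a_k(x)$ sum to $1$. Among those with $k>i$, the first nonzero one is positive and exceeds the rest by a factor of order at least $N^2$. So $0\le a_i(x)\le1-t(x)/2$.

The order interval is affinely isomorphic to the polytope $P$ of tables $h$ with $|h|\le\omega^{\otimes n}$ entrywise. Use as coordinates the values $v_{\mathbf k}$ of $h/\omega^{\otimes n}$ at $(x_{k_1},\dots,x_{k_n})$, for $\mathbf k\in[D]^n$. Let $\mathcal A$ be the set of the $D^{n-1}$ indices $\mathbf k$ with $\sum_j k_j\equiv0\pmod D$. The coordinates in $\mathcal A$ map $P$ to $[-1,1]^{\mathcal A}$. We show that extension by zero maps this cube back into $P$. For this we need
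\begin{equation}\label{cubesum}
  \sum_{\mathbf k\in\mathcal A}\ \prod_{j=1}^n|a_{k_j}(y_j)|\ \le\ 1 \qquad\text{for all } y\in X(C)^n .
\end{equation}
Let $\mathbf i$ be the vector of ranks of $y$, and let $t=\sum_jt(y_j)=O(1/N)$. If $\mathbf i\notin\mathcal A$, the sum is at most $e^t-1$. If $\mathbf i\in\mathcal A$, every other element of $\mathcal A$ differs from $\mathbf i$ in at least two positions, and the sum is at most $e^{-t/2}+(e^t-1-t)$. Both bounds are at most $1$ for $t\le1/4$, which proves \eqref{cubesum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An extreme ray of $C^{\otimes N}$ is determined by $D^N-1$ of the $|X(C)|^N$ defining forms. This gives the upper bound.

For the lower bound, let $\omega_0$ be the point of Lemma \ref{cube}. By Lemma \ref{pin}, it is pinned by a polytope $R_0$ of size $(\log N)^{O(1)}$. By Lemmas \ref{universal} and \ref{embedding}, there is an $m=O(\log\log N)$ with
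\begin{equation}\label{start}
  C^{\otimes m}\ \succeq\ \cone(R_0\times R_0\times I^2) .
\end{equation}

We claim that $R_0[\omega_0]\succeq R_0\times R_0$. Choose $f\in\lin C$ so that $f/\omega_0$ has maximum $1$ and minimum $0$ on $X(C)$, attained at $x$ and $x'$, respectively. The maps
\[
  \iota(z,z')=f\otimes z+(\omega_0-f)\otimes z', \qquad \pi(h)=\left(\frac{h(x)}{\omega_0(x)},\frac{h(x')}{\omega_0(x')}\right)
\]
prove the claim. Together with \eqref{pinned} it gives, for every polytope $P$,
\begin{equation}\label{step}
  C\otimes\cone(R_0\times R_0\times P)\ \succeq\ \cone\left(R_0\times R_0\times P[\omega_0]\right) .
\end{equation}
One copy of $R_0$ is spent on pinning and the other is doubled, so the step can be repeated.

Let $n=\lfloor\alpha N\rfloor$ for a small constant $\alpha>0$, and let $n'=N-n-m\ge N/2$. By Lemmas \ref{bits} and \ref{pin}, some $\omega$ attaining $\mu(C^{\otimes n})$ is pinned by a polytope $R$ of size $2^{O(n)}$. Put $P=[0,\omega_0^{\otimes n'}]$. If $\alpha$ is small enough, Lemmas \ref{universal} and \ref{embedding}(ii) give $P\succeq R$. Lemma \ref{cube} gives $P\succeq I^L$ with $L=D^{n'-1}$. Starting from \eqref{start} and applying \eqref{step} $n'$ times, we obtain
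\[
  C^{\otimes(m+n')}\ \succeq\ \cone(P\times P)\ \succeq\ \cone\left(R\times I^L\right) .
\]
Tensoring with $C^{\otimes n}$ and using \eqref{pinned} once more yields $C^{\otimes N}\succeq\cone\left([0,\omega]^L\right)$. Therefore
\[
  \log\ex\left(C^{\otimes N}\right)\ \ge\ L\log\mu\left(C^{\otimes n}\right)\ =\ D^{N-m-1}\,\gamma\left(C^{\otimes n}\right) .
\]
Since $D^m=(\log N)^{O(1)}$, the theorem follows from Proposition \ref{gammabound}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Consequences and a Conjecture}\label{lastsection}

Bell inequalities are usually listed up to relabelings of the parties, measurements and outcomes. For example, the $53856$ facets for three parties with two binary measurements fall into $46$ classes \cite{sliwa}. The relabeling group has order $N!\,(M!\,K!^M)^N=\exp(O(N\log N))$, which is negligible on the scale of Theorem \ref{bellthm}.

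\begin{corollary}
Fix $M,K\ge2$ and let $d=\dim\Bell_N$. The number of inequivalent tight Bell inequalities, and the number of inequivalent vertices of $\NS_N$, are both
\[
  \exp\left( D^N N^{1-o(1)} \right)=\exp\left( d\,(\log d)^{1-o(1)} \right) .
\]
In particular, they are superexponential in the dimension.
\end{corollary}

\begin{remark}
Theorem \ref{main} extends to every non-simplicial rational cone, provided that $D$ denotes the largest dimension of an indecomposable summand. Indeed, if there are $t$ summands, then the $N$th tensor power is the direct sum of $t^N$ mixed products, and the numbers of extreme rays add. The upper bound applies to each of these products, and the lower bound applies to the power of a largest summand. For a simplicial cone, all tensor powers are simplicial.
\end{remark}

We have not determined whether the power of $\log N$ in Theorem \ref{main} is necessary, and we expect that it is not.

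\begin{conjecture}
For every cone $C$ as in Theorem \ref{main}, $\log\ex\left(C^{\otimes N}\right)$ has order exactly $ND^N$.
\end{conjecture}

Some support comes from Proposition \ref{core}, which has no such loss. The product of path cones there has dimension $(2k-1)^k$ and at most $(4k)^k$ facets, so its value of $\gamma$ is $O(k)$ and the proposition is sharp up to a constant. The logarithms arise only in passing to powers of a fixed cone: we spend $(\log N)^{O(1)}$ copies of $C$ on each path cone, and $O(\log\log N)$ copies on \eqref{start}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
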